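\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\pc}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\begin{document}
\title{Feller's upper-lower class test in Hilbert and Banach space\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an upper-lower class test for sums of i.i.d.\ random vectors in a separable Banach space. It needs no moment assumption and applies to every boundary $\sqrt n\phi_n$, $\phi_n\nearrow\infty$, which exceeds the median of the norm by a fixed factor. In Hilbert space the test becomes an explicit series in the eigenvalues of the truncated covariance operators. This confirms a conjecture of Einmahl and also solves his problems concerning infinite second moments and general normalizing sequences. In $\R^d$ we further obtain a test for $\Gamma_nT_n$, where $T_n$ is a standard Gaussian random walk, in which both the matrices $\Gamma_n$ and the boundary are arbitrary.
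\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F15, 60B12.

\noindent\textit{Keywords:} LIL, upper-lower class test, Hilbert space, Banach space, Gaussian random vectors, Hoeffding decomposition.

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be i.i.d.\ random vectors in a real separable Banach space $(B,\|\cdot\|)$, with partial sums $S_n$ and maxima $M_n=\max_{j\le n}\|X_j\|$. We write $Lt=\log(t\vee e)$ and $LLt=L(Lt)$. When $B$ is a Hilbert space $H$, its norm is denoted by $|\cdot|$ and we put
$$\Sigma(t)=\E\,X\otimes X\,I\{|X|\le t\},\quad t>0.$$
The bounded law of the iterated logarithm (LIL) holds in $H$ if and only if
\be\label{GKZ}
\E X=0,\qquad \E|X|^2/LL|X|<\infty,\qquad \sigma^2:=\sup_{|y|\le1}\E\langle X,y\rangle^2<\infty,
\ee
and then $\limsup_n|S_n|/\sqrt{2nLLn}=\sigma$ almost surely (see \cite{GKZ,LT}).

For any sequence $a_n$ the event $\{\|S_n\|\le a_n\mbox{ eventually}\}$ has probability 1 or 0, by the Hewitt-Savage law. The sequence is assigned to the upper class in the first case and to the lower class in the second. As is customary, we consider
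\be\label{an}
a_n=\sqrt n\,\phi_n,\quad\mbox{where }0<\phi_n\nearrow\infty .
\ee
(Bounded $\phi_n$ give lower class sequences unless $X=0$.)

For Gaussian vectors in $\R^d$ the two classes are described by a result of Kuelbs \cite{Kue}. For real variables with finite variance, Feller \cite{Fe} discovered that the Kolmogorov-Erd\H os-Petrowski test has to be written in terms of truncated variances. His result was completed in \cite{E89} and \cite{DE}. The finite-dimensional problem under a second moment assumption was then solved by Einmahl \cite{E21}, whose two results we now recall.

Let $\Gamma_n\to\Gamma\ne0$ be symmetric non-negative definite matrices (or Hilbert-Schmidt operators). Let $\lambda_{n,1}\ge\lambda_{n,2}\ge\ldots$ be the eigenvalues of $\Gamma_n$ and let $d_1$ be the multiplicity of the top eigenvalue of $\Gamma$. With $1/0=\infty$, put
$$\Theta_n(t)=t\,e^{-t^2/2}\prod_{i=2}^{d_1}\left(\frac{\lambda_{n,1}}{(\lambda_{n,1}^2-\lambda_{n,i}^2)^{1/2}}\wedge t\right).$$
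Put also $n_k(\alpha)=[\exp(\alpha k/Lk)]$ and $\Delta_k(\alpha)=\max\{\|\Gamma_n^2-\Gamma_m^2\|:n_k(\alpha)\le m\le n\le n_{k+1}(\alpha)\}$. Throughout, $T_n=Z_1+\ldots+Z_n$, where $Z,Z_1,Z_2,\ldots$ are independent $\mathcal N(0,I)$-vectors in $\R^d$.\\[.2cm]
{\bf Theorem A (\cite{E21}, Theorem 1.1)} {\it Let $d\ge2$, let $\Gamma_n\to\Gamma$ be $(d,d)$-matrices as above and let $\phi_n>0$ be non-decreasing. Suppose that
\be\label{fluc}
\sum_kk^{-\delta}\Delta_k(\alpha)<\infty\quad\mbox{for all }\alpha,\delta>0 .
\ee
Then $|\Gamma_nT_n|\le\sqrt n\phi_n$ eventually, almost surely, if and only if $\sum_nn^{-1}\Theta_n(\phi_n/\lambda_{n,1})<\infty$.}\\[.2cm]
In the second result $c_n$ is a positive non-decreasing sequence such that, for some $\epsilon_n\to0$,
\be\label{cn}
|\log(c_n/\sqrt n)|\le(Ln)^{\epsilon_n}\quad\mbox{for large }n.
\ee
{\bf Theorem B (\cite{E21}, Corollary 1.1)} {\it Let $H=\R^d$, $d\ge2$, $\E X=0$, $0<\E|X|^2<\infty$ and $\Gamma_n^2=\Sigma(c_n)$. For non-decreasing $\phi_n>0$, the sequence $\lambda_{n,1}\sqrt n\phi_n$ is in the upper class if and only if $\sum_nn^{-1}\Theta_n(\phi_n)<\infty$.}\\[.2cm]
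Einmahl conjectured in \cite{E21} that there is such a test in Hilbert space when $\E|X|^2<\infty$. He also raised the problem of finding one under (\ref{GKZ}) alone, where $S_n$ is known to behave differently from a Gaussian walk \cite{E91}, and for normalizers such as $\sqrt n(LLn)^p$. For the latter, the value of the $\limsup$ was found by Einmahl and Li \cite{EL}.

We shall deduce solutions of all three problems from a single test which is valid in every separable Banach space. Define
$$\Psi(p)=p\,L(1/p),\quad p>0,\qquad\Psi(0)=0.$$

\begin{theo}\label{Ban}
Let $X$ be any random vector in $B$ and let $a_n$ be as in (\ref{an}). Assume that for some $0<\beta<1$,
\be\label{med}
\PP\{\|S_n\|\le\beta a_n\}\ge1/2\quad\mbox{for large }n .
\ee
Fix $0<\theta<1-\beta$ and set $p_n=\PP\{\|S_n\|>a_n,\,M_n\le\theta a_n\}$. Then
$$\PP\{\|S_n\|\le a_n\mbox{ eventually}\}=1\mbox{ or }=0$$
according as
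\be\label{test}
\sum_{n=1}^\infty\Big(\PP\{\|X\|>a_n\}+\frac{\Psi(p_n)}n\Big)<\infty\mbox{ or }=\infty .
\ee
\end{theo}

Condition (\ref{med}) holds in particular if $S_n/a_n\to0$ in probability. If $\limsup_n\mathrm{med}\|S_n\|/a_n>1$, the 0-1 law places $a_n$ in the lower class. So the only case left out is the one where this $\limsup$ equals 1, and there the test is false in general. Indeed, let $X\equiv1$, and let $a_n=n-1/4$ for powers of 2 and $a_n=n$ otherwise. Then the series converges although $a_n$ is in the lower class.

In Hilbert space, $p_n$ can be replaced by a Gaussian probability whose order we can compute.

\begin{theo}\label{Hil}
Let $X$ be any random vector in $H$ with $\PP\{X\ne0\}>0$ and let $a_n$ be as in (\ref{an}). Let $Y_n$ be $\mathcal N(0,\Sigma(a_n))$-distributed and set $m_n=n\E XI\{|X|\le a_n\}$.
\begin{itemize}
\item[(a)] If $\limsup_n|m_n|/a_n<1$, the test (\ref{test}) holds with $\PP\{|m_n+\sqrt nY_n|>a_n\}$ in place of $p_n$.
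\item[(b)] The test (\ref{test}) holds with $\PP\{|Y_n|>\phi_n\}$ in place of $p_n$ in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is symmetric;
\item[(ii)] $\E X=0$ and $\sup_{|y|\le1}\E\langle X,y\rangle^2<\infty$;
\item[(iii)] $\E X=0$ and $a_n/n\le Ka_m/m$ for all $m\le n$ and some constant $K$.
\end{itemize}
In these cases $a_n$ is in the upper class if and only if $\sum_n\PP\{|X|>a_n\}<\infty$ and
\be\label{expl}
\sum_n\frac{\phi_n^2\exp(-s_n\phi_n^2/2)}{n\,(\sum_iw_{n,i}^2)^{1/2}}\prod_i(1-s_n\lambda_{n,i}^2)^{-1/2}<\infty .
\ee
Here $\lambda_{n,1}^2\ge\lambda_{n,2}^2\ge\ldots$ are the eigenvalues of $\Sigma(a_n)$, $w_{n,i}=\lambda_{n,i}^2/(1-s_n\lambda_{n,i}^2)$, and $s_n\in(0,\lambda_{n,1}^{-2})$ is determined for large $n$ by $\sum_iw_{n,i}=\phi_n^2$.
\end{itemize}
\end{theo}

Case (iii) includes all the normalizing sequences of \cite{EL}. On the real line, with $\sigma_n^2=\E X^2I\{|X|\le a_n\}$, condition (\ref{expl}) reads $\sum_n\phi_n(n\sigma_n)^{-1}\exp(-\phi_n^2/2\sigma_n^2)<\infty$. This is Feller's test for variables which need not have a variance. For the LIL in Hilbert space we get the following result, whose part (b) confirms the conjecture.

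\begin{cor}\label{LIL}
Assume (\ref{GKZ}) with $\sigma>0$. Let $\Gamma_n^2=\Sigma(c_n)$ with $c_n$ as in (\ref{cn}), and let $0<\phi_n\nearrow\infty$.
\begin{itemize}
\item[(a)] The sequence $\sqrt n\phi_n$ is in the upper class if and only if $\sum_nn^{-1}\Psi(\PP\{|Y'_n|>\phi_n\})<\infty$, where $Y_n'$ is $\mathcal N(0,\Gamma_n^2)$-distributed.
\item[(b)] If $\E|X|^2<\infty$, then $\lambda_{n,1}\sqrt n\phi_n$ is in the upper class if and only if $\sum_nn^{-1}\Theta_n(\phi_n)<\infty$.
\end{itemize}
\end{cor}

We now turn to Theorem A. The question it answers can be settled without (\ref{fluc}), without convergence of $\Gamma_n$ and without monotonicity of $\phi_n$. For this, take $\kc_n=\{x:|\Gamma_nx|\le\phi_n\}$ in the next theorem.

\begin{theo}\label{Conv}
Let $\kc_n\subset\R^d$, $n\ge1$, be arbitrary closed convex sets containing $0$. Let $\nu_j\le\infty$ be the number of cubes $z+[0,1)^{d+1}$, $z\in\mathbb Z^{d+1}$, which meet
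$$E_j=\{(j\log n,x):\ n\ge1,\ x\notin\kc_n,\ |x|^2\le j\}.$$
Then $\PP\{T_n/\sqrt n\in\kc_n\mbox{ eventually}\}=1$ or $=0$ according as
$$\sum_{j=1}^\infty\nu_j\,j^{-1/2}e^{-j/2}<\infty\mbox{ or }=\infty.$$
\end{theo}

We can also identify the exact order of fluctuation which the series of Theorem A tolerates.

\begin{cor}\label{sharp}
Let $\Gamma_n\to\Gamma$ be as in Theorem A, but without (\ref{fluc}), and let $0<\phi_n\nearrow\infty$. Set $J=\sum_nn^{-1}\Theta_n(\phi_n/\lambda_{n,1})$ and $A=\{|\Gamma_nT_n|\le\sqrt n\phi_n\mbox{ eventually}\}$.
\begin{itemize}
\item[(a)] If $J=\infty$, then $\PP(A)=0$.
\item[(b)] If $J<\infty$ and $\sum_kk^{-\delta}I\{\Delta_k(1)>K/Lk\}<\infty$ for some $K$ and some $\delta<1$, then $\PP(A)=1$. In particular, $\Delta_k(1)=O(1/Lk)$ suffices.
\item[(c)] For every positive sequence $\omega_k\to\infty$ there is an example with $\Delta_k(1)\le\omega_k/Lk$, $J<\infty$ and $\PP(A)=0$.
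\end{itemize}
\end{cor}

As in \cite{Fe,DE,E21}, we discard a sparse family of blocks on which crude estimates suffice. In contrast to \cite{DE,E21}, we use no strong invariance principle. For the upper class part we show that a path which crosses the boundary is likely to spend some time beyond it. For the lower class part we control correlations through the Hoeffding decomposition, as Dembo, Kagan and Shepp \cite{DKS} did for the maximal correlation of partial sums. We combine this with the principle, familiar from \cite{KKL}, that rare events have little weight in low degrees. Series of probabilities $\PP\{|S_n|>a_n\}$ were compared with the classical test by Davis \cite{Da}, and covering numbers appear in the integral tests of \cite{KLM}. The problem of weighted sums, also mentioned in \cite{E21}, is not treated here.

Section 2 contains dimension-free bounds for Gaussian tails and two Borel-Cantelli lemmas. Theorem \ref{Ban} is proved in subsections 3.1--3.3, the Hilbert space results in subsection 3.4, and Theorem \ref{Conv} and Corollary \ref{sharp} in subsections 3.5 and 3.6. A summability lemma is postponed to subsection 3.7.

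\section{Some results on Gaussian vectors and symmetric events}
The letters $c,C$ stand for positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We shall often use that $\Psi$ is increasing, that $\Psi(Cp)\le C\Psi(p)$ for $C\ge1$, and that $p\le\Psi(p)\le\sqrt p$ for $p\le1$.

\subsection{Dimension-free tail bounds}
Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. The normal hazard rate is increasing and is at most $z+1$ at $z\ge0$. Hence
\be\label{haz}
\bar\Phi(z-y)\le e^{(z+1)y}\,\bar\Phi(z),\quad y,z\ge0 .
\ee
Let $W$ be a Gaussian vector in $H$, with any mean, whose covariance operator has norm $\lambda_1^2>0$. Projection on a top eigenvector and Gaussian concentration give, for $x>0$,
\be\label{gc}
\PP\{|W|>x\}\ge\bar\Phi(x/\lambda_1),\qquad\PP\{|W|>\E|W|+x\}\le\exp(-x^2/2\lambda_1^2).
\ee
Ehrhard's inequality \cite{Eh}, applied to concentric balls, states that
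\be\label{Ehr}
h(x)=\Phi^{-1}(\PP\{|W|\le x\})\ \mbox{ is concave in }x>0 .
\ee

\begin{lem}\label{reg}
Given $0<\beta<1\le K$, there are $C,u_0>0$ with the following property. If $0<u\le u_0$, $t>0$, $\PP\{|W|\le\beta t\}\ge1/2$ and $\lambda_1^2\ge ut^2/K$, then
$$\PP\{|W|>(1-Ku)t\}\le C\,\PP\{|W|>(1+Ku)t\}\quad\mbox{and}\quad\PP\{|W|>(1+Ku)t\}\ge e^{-C/u}.$$
\end{lem}
\begin{proof}
Take $u_0=(1-\beta)/K$ and put $z=h((1+Ku)t)$. By (\ref{gc}) we have $0\le z\le2\sqrt{K/u}$, which gives the second assertion. Since $h(\beta t)\ge0$, concavity yields $h((1-Ku)t)\ge z-2Kuz/(1-\beta)$. Now apply (\ref{haz}).
\end{proof}

The constants in the tail bounds of \cite[Theorem 2.1]{E21} depend on the dimension. Combining Cram\'er's exponential tilting with (\ref{Ehr}) gives bounds with absolute constants.

\begin{theo}\label{tail}
Let $Y\neq0$ be a centered Gaussian vector in $H$ whose covariance has eigenvalues $\lambda_1^2\ge\lambda_2^2\ge\ldots$, and let $t>0$ satisfy $t^2\ge2\E|Y|^2$. Put $w_i=\lambda_i^2/(1-s\lambda_i^2)$, where $s\in(0,\lambda_1^{-2})$ is determined by $\sum_iw_i=t^2$. Then, with absolute constants,
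$$\PP\{|Y|>t\}\asymp\frac{\lambda_1^2\,e^{-st^2/2}}{(\sum_iw_i^2)^{1/2}}\prod_i(1-s\lambda_i^2)^{-1/2},\qquad L\Big(\frac1{\PP\{|Y|>t\}}\Big)\asymp\frac{t^2}{\lambda_1^2}.$$
\end{theo}
\begin{proof}
The second relation follows from (\ref{gc}). For the first, assume $\lambda_1=1$. Since $t^2\le\E|Y|^2/(1-s)$, we have $1/2\le s<1$ and $V:=(\sum_iw_i^2)^{1/2}\ge2$. Let $\eta_i$ be independent standard normal variables and set
$$Q=\sum_iw_i(\eta_i^2-1)/(\sqrt2V),\qquad b=sV/\sqrt2\ge1/2.$$
Tilting by $\exp(s|Y|^2/2)$ gives
$$\PP\{|Y|>t\}=e^{-st^2/2}\prod_i(1-s\lambda_i^2)^{-1/2}\;\E e^{-bQ}I\{Q>0\}.$$
It remains to show that the last expectation is of order $1/b$.

We have $\E Q=0$, $\E Q^2=1$ and $\E Q^4\le15$, so $\E Q^+=\E Q^-\ge1/8$ by H\"older's inequality. By Cauchy-Schwarz, both $\PP\{Q>1/16\}$ and $\PP\{Q<-1/16\}$ are then at least $2^{-8}$, while $\PP\{Q>32\}\le2^{-10}$. Thus the distribution function $F$ of $Q$ satisfies $F(-1/16)\ge2^{-8}$ and $F(32)-F(0)\ge2^{-9}$.

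Moreover, $\log F$ is concave by (\ref{Ehr}), because $\log\Phi$ and the square root are concave and increasing. Comparing slopes, we get $\log F(x)-\log F(0)\le Cx$ for $x\ge0$, and $\log F(x)-\log F(0)\ge cx$ for $0\le x\le32$. Since $2^{-8}\le F\le1$ on $[0,\infty)$, the same bounds hold for $F(x)-F(0)$. Therefore
$$\E e^{-bQ}I\{Q>0\}=\int_0^\infty be^{-bx}(F(x)-F(0))\,dx\asymp1/b.\eqno\qedhere$$
\end{proof}

\begin{cor}\label{trace}
Let $Y_n$ be $\mathcal N(0,\Gamma_n^2)$-distributed, where $\Gamma_n^2\to\Gamma^2\ne0$ in trace norm, and let $t_n\to\infty$. Then $\Psi(\PP\{|Y_n|>\lambda_{n,1}t_n\})\asymp\Theta_n(t_n)$ for large $n$.
\end{cor}
\begin{proof}
Rescale so that $\lambda_{n,1}=1$, and drop the index $n$. The $\lambda_i^2$ with $i>d_1$ stay away from 1 and have a bounded sum. Hence $\prod_{i>d_1}(1-s\lambda_i^2)\asymp1$ and $w_1\le t^2\le d_1w_1+C$. It follows that $(1-s)^{-1}=w_1\asymp V\asymp t^2$. Consequently $e^{-st^2/2}\asymp e^{-t^2/2}$ and $1-s\lambda_i^2\asymp(1-\lambda_i^2)\vee t^{-2}$. Insert these relations into Theorem \ref{tail}.
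\end{proof}

\subsection{Two Borel-Cantelli lemmas}
Let $\fc_n=\sigma(X_1,\ldots,X_n)$. A square integrable symmetric function $F$ of $X_1,\ldots,X_n$ has the Hoeffding decomposition
$$F=\sum_{J\subset\{1,\ldots,n\}}f_{|J|}(X_j,\,j\in J),$$
where $f_0=\E F$ and the kernels $f_r$, $r\ge1$, are symmetric and have mean zero in each variable. Terms belonging to different sets $J$ are orthogonal. Put $V_r(F)=\binom nr\E f_r^2$, so that $\Var F=\sum_{r=1}^nV_r(F)$. Conditioning on $\fc_m$, $m\le n$, retains the terms with $J\subset\{1,\ldots,m\}$. Hence
\be\label{H1}
\E\big(\E[F|\fc_m]^2\big)=\sum_{r=0}^m\binom mr\binom nr^{-1}V_r(F).
\ee
We have $\binom mr/\binom nr\le(m/n)^r$. So if $G$ is a square integrable symmetric function of $X_1,\ldots,X_m$, the Cauchy-Schwarz inequality gives
\be\label{H2}
|\Cov(F,G)|\le\sum_{r=1}^m\Big(\frac mn\Big)^{r/2}\sqrt{V_r(F)V_r(G)}\le\sqrt{\frac mn\Var F\,\Var G}.
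\ee
For partial sums, the outer inequality is that of \cite{DKS}.

\begin{lem}\label{BC}
Let $A_n$ be events such that $I_{A_n}$ is a symmetric function of $X_1,\ldots,X_n$. Suppose that for some $\epsilon,\kappa\in(0,1)$ and all large $n$,
\be\label{hyp}
\E\big(\PP(A_n|\fc_{\lceil\epsilon n\rceil})^2\big)\le\PP(A_n)^{1+\kappa}.
\ee
If $\sum_nn^{-1}\Psi(\PP(A_n))=\infty$, then $\PP(A_n\mbox{ infinitely often})=1$.
\end{lem}
\begin{proof}
The indices with $\PP(A_n)<1/n$ contribute a finite amount to the series. We discard them, together with finitely many others. For the remaining ones, $\ell_n:=L(1/\PP(A_n))\le Ln$.

Put $V_{n,r}=V_r(I_{A_n})$, $m=\lceil\epsilon n\rceil$ and $r_0=\kappa\ell_n/(2\log(2/\epsilon))$. Then $r_0\le m/2$ for large $n$, so for $r\le r_0$ we have $\binom mr/\binom nr\ge(\epsilon/2)^r\ge e^{-\kappa\ell_n/2}$. Splitting at $r_0$ and using (\ref{H1}) and (\ref{hyp}), we get
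\be\label{low}
\sum_{r=1}^n\frac{V_{n,r}}r\le e^{\kappa\ell_n/2}\PP(A_n)^{1+\kappa}+\frac{\PP(A_n)}{r_0}\le C\,\frac{\PP(A_n)}{\ell_n}.
\ee
Comparison with an integral shows that
$$\sum_{l\ge1}\frac1l\Big(\frac{l\wedge n}{l\vee n}\Big)^{r/2}\le\frac4r+\frac1n\le\frac5r,\quad1\le r\le n.$$
Let $R_M=\sum_{n\le M}\ell_nI_{A_n}/n$. By (\ref{H2}), the inequality $2xy\le x^2+y^2$ and (\ref{low}),
$$\Var R_M\le\sum_{n\le M}\frac{\ell_n^2}n\sum_{r=1}^n\frac{5V_{n,r}}r\le C\,\E R_M .$$
Since $\E R_M\to\infty$, Chebyshev's inequality implies that $R_M\nearrow\infty$ almost surely.
\end{proof}

The second lemma is a Wiener-type test. For Gaussian sequences, maximal correlation is used in a similar way in \cite{BC}. From now on $I_k=\{2^k,\ldots,2^{k+1}-1\}$.

\begin{lem}\label{Wie}
If $B_k\in\sigma(S_n:n\in I_k)$ and $\sum_k\PP(B_k)=\infty$, then $\PP(B_k\mbox{ infinitely often})=1$.
\end{lem}
\begin{proof}
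For $k<l$, the Markov property and (\ref{H2}) give
$$\Cov(I_{B_k},I_{B_l})=\Cov\big(\PP(B_k|S_{2^{k+1}}),\PP(B_l|S_{2^l})\big)\le2^{(k+1-l)/2}\sqrt{\PP(B_k)\PP(B_l)}.$$
So the variance of $\sum_{k\le M}I_{B_k}$ is at most a constant times its mean, and we conclude as before.
\end{proof}

\section{Remaining proofs}
Suppose first that $\sum_n\PP\{\|X\|>a_n\}=\infty$. Since $a_{4n}\ge2a_n$, we also have $\sum_n\PP\{\|X\|>2a_n\}=\infty$. Then $\|S_n-S_{n-1}\|>2a_n$ infinitely often, so $a_n$ is in the lower class. In proving Theorems \ref{Ban} and \ref{Hil} we may therefore assume
\be\label{mom}
\sum_n\PP\{\|X\|>a_n\}<\infty .
\ee
Let $\dc$ be a countable, symmetric, weak$^*$ dense subset of the dual unit ball, containing $0$. Given $k$, write $N=2^k$ and $a=a_N$, and define
\begin{gather*}
u_k=\frac N{a^2}\sup_{f\in\dc}\E f(X)^2I\{\|X\|\le a\},\qquad v_k=\frac N{a^2}\,\E\|X\|^2I\{\|X\|\le a\},\\
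q_k=N\,\E\Big(\frac{\|X\|^3}{a^3}\wedge1\Big)+u_k\Big(1-\frac{\phi_N^2}{\phi_{4N}^2}\Big)+\frac1N .
\end{gather*}
The proof of the next lemma is given in subsection 3.7.

\begin{lem}\label{sum}
Assume (\ref{an}) and (\ref{mom}).
\begin{itemize}
\item[(a)] We have $u_k\le v_k\to0$ and $\sum_kq_k<\infty$.
\item[(b)] In each case of Theorem \ref{Hil}(b), the numbers $r_k=\max_{n\in I_k}|m_n|/a_n$ satisfy $r_k\to0$ and $\sum_k(r_k\wedge u_k)^2<\infty$.
\end{itemize}
\end{lem}

We call $k$ \emph{regular} if $q_k\le u_k^8$. In subsections 3.1--3.4, $k$ is always large and we write $u,v,q$ for $u_k,v_k,q_k$. Constants do not depend on $k$.

\subsection{Estimates within a dyadic block}
Assume (\ref{med}). Set $\delta=(1-\beta-\theta)/8$ and $\rho=u^2\vee q^{1/4}$. Thus $\rho\to0$, and $\rho=u^2$ for regular $k$. Define
$$\xi_j=X_jI\{\|X_j\|\le\rho a\},\qquad U_n=\xi_1+\ldots+\xi_n,\qquad\mu_n=\E\|U_n\|.$$
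By the definition of $q$,
\be\label{big}
N\PP\{\|X\|>\rho a\}\le q\rho^{-3}\le q^{1/4}.
\ee
Hence, for some fixed $n_0$, (\ref{med}) gives $\PP\{\|U_n\|\le\beta a_n\}\ge1/4$ whenever $n_0\le n\le4N$. The Efron-Stein inequality gives $\Var\|U_n\|\le n\E\|\xi_1\|^2\le4va^2$. So $\mu_n\le\beta a_n+4\sqrt v\,a$ for these $n$, by Chebyshev's inequality. For $n<n_0$ we have $\mu_n\le n_0\rho a$. Together with (\ref{an}) this shows that, as $k\to\infty$,
\be\label{mean}
\mu_n\le\beta a_n+o(a)\ \mbox{ uniformly in }n\le4N,\qquad\max_{n\le\epsilon N}\mu_n\le(\beta\sqrt\epsilon+o(1))a\ \ (0<\epsilon\le1).
\ee
In particular $\mu_n\le a$ for $n\le N$, and by subadditivity $\mu_n\le4a$ for $n\le4N$.

We need Talagrand's inequality \cite[Theorem 1.4]{Ta}, which requires no centering. Let $\chi_j$ be i.i.d.\ with $\|\chi_j\|\le b$, let $\dc'\subset\dc$, and set $G=\sup_{f\in\dc'}\sum_{j\le n}f(\chi_j)$ and $V=\E\sup_{f\in\dc'}\sum_{j\le n}f(\chi_j)^2$. Then, with absolute constants,
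\be\label{Tal}
\PP\{G>\E G+t\}\le C\exp\big(-ct^2/(V+bt)\big),\quad t>0 .
\ee
Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} bound $V$ by $n\sup_{\dc'}\E f(\chi_1)^2+8b\,\E\|\sum_{j\le n}\varepsilon_j\chi_j\|$, where the $\varepsilon_j$ are independent random signs. Conditioning on the signs, we obtain
\be\label{TalV}
V\le n\sup_{f\in\dc'}\E f(\chi_1)^2+16\,b\max_{m\le n}\E\|\chi_1+\ldots+\chi_m\|.
\ee
For $0<\gamma\le1$ let
$$\dc_\gamma=\{f\in\dc:N\E f(X)^2I\{\|X\|\le a\}\le\gamma ua^2\},\qquad\|x\|_\gamma=\sup_{f\in\dc_\gamma}f(x).$$
Note that $\|\cdot\|_1=\|\cdot\|$. From (\ref{Tal}) and (\ref{TalV}) we get
\be\label{conc}
\PP\{\|U_n\|_\gamma>\mu_n+\delta a/2\}\le C\exp\Big(-\frac c{\gamma un/N+\rho}\Big),\quad n\le4N,
\ee
where $c$ and $C$ depend on $\delta$ only.

\begin{lem}\label{crude}
With $e_\gamma=\exp(-c/(\gamma u+\rho))$ and constants depending on $\delta$ only,
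\begin{align}
\PP\{\|U_n\|_\gamma>\beta a_n+\delta a\mbox{ for some }n\le4N\}&\le Ce_\gamma,\label{c1}\\
\PP\{\|S_n\|_\gamma>\beta a_n+8\delta a\mbox{ for some }n\le4N\}&\le C(e_\gamma+q),\label{c2}\\
\max_{N\le n\le4N}p_n&\le C(e_1+q^2).\label{c3}
\end{align}
\end{lem}
\begin{proof}
By (\ref{mean}) there is a power $\epsilon$ of $1/2$, depending on $\delta$ only, such that $\mu_m\le\delta a/8$ for $m\le\epsilon N$. Also $\mu_n\le\beta a_n+\delta a/8$ for $n\le4N$. Let $\tau$ be the first $n$ for which the inequality inside (\ref{c1}) holds, and let $n'$ be the first multiple of $\epsilon N$ with $n'\ge\tau$. Given $\fc_\tau$, Markov's inequality shows that $\|U_{n'}-U_\tau\|\le\delta a/4$ with probability at least $1/2$. In that case
$$\|U_{n'}\|_\gamma>\beta a_\tau+3\delta a/4\ge\mu_\tau+5\delta a/8\ge\mu_{n'}+\delta a/2 .$$
Summing (\ref{conc}) over the $4/\epsilon$ possible values of $n'$ gives (\ref{c1}).

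Among $X_1,\ldots,X_{4N}$, the probability that at least eight have norm above $\rho a$ is at most $Cq^2$, by (\ref{big}). The probability that at least one has norm above $\delta a$ is at most $Cq$. Outside these two events, $\|S_n-U_n\|\le7\delta a$ for all $n\le4N$. This proves (\ref{c2}).

The probability that at least two have norm above $\delta a$ is at most $Cq^2$. Outside this event and the first one, $M_n\le\theta a_n$ implies $\|S_n-U_n\|\le\theta a_n+7\delta a$. Since $\beta+\theta+8\delta=1$, (\ref{c3}) follows from (\ref{c1}).
\end{proof}

Let $P_k=\PP\{\|S_n\|>a_n\mbox{ for some }n\in I_k\}$. If $k$ is not regular, then $u+\rho\le2q^{1/8}$ and hence $e_1\le Cq^2$. The lemma then yields
\be\label{irr}
P_k+\sum_{n\in I_k}\Psi(p_n)/n\le Cq_k\quad\mbox{if $k$ is not regular.}
\ee
If $k$ is regular, we have $uN\ge u^{-7}\to\infty$ and $\phi_N^2/\phi_{4N}^2\ge1-u^7$. The latter implies
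\be\label{bd}
a_n\le2an/N\ \ (N\le n\le4N),\qquad a_j\le2a,\quad a_{j+m}\le a_j+4ua\ \ (j\in I_k,\ m\le2uN).
\ee
For $N\le n\le4N$ put $p_n'=\PP\{\|S_n\|>a_n,\,M_n\le\rho a\}$.

\begin{lem}\label{fine}
Let $k$ be regular.
\begin{itemize}
\item[(i)] For fixed $0<\gamma<1$ there is $c_\gamma>0$, depending on $\gamma$ only, such that for large $k$,
$$\PP\{f(S_m)>4ua,\,M_m\le\rho a\}\ge c_\gamma\quad\mbox{if }f\in\dc\setminus\dc_\gamma\mbox{ and }uN\le m\le2uN .$$
\item[(ii)] For an absolute constant $C_0$ and all $N\le n\le4N$,
\begin{gather}
e^{-C_0/u}\le p_n'\le Ce^{-c/u},\qquad p_n'\le p_n\le p_n'+Cqu^2,\label{f1}\\
\Psi(p_n)\le\Psi(p_n')+Cq,\qquad p_n/u\le C\Psi(p_n)+Cq.\label{f2}
\end{gather}
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $N\|\E\xi_1\|\le\mu_N\le a$, we have $|\E f(U_m)|\le2ua$ and
$$\frac N{a^2}\Var f(\xi_1)\ge\gamma u-\frac q\rho-\frac1N\ge\frac{\gamma u}2 .$$
Thus $f(U_m)$ has variance at least $\gamma u^2a^2/2$, while its summands are bounded by $u^2a$. The Berry-Esseen theorem gives $\PP\{f(U_m)>4ua\}\ge\bar\Phi(6\sqrt{2/\gamma})-Cu/\sqrt\gamma$. Finally, $\PP\{M_m>\rho a\}\to0$ by (\ref{big}).

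(ii) Choose $f\in\dc\setminus\dc_{1/2}$ and split $\{1,\ldots,n\}$ into intervals with lengths in $[uN,2uN]$. Their number lies between $n/(2uN)$ and $4/u$. If the event in (i) occurs for each interval, then $M_n\le\rho a$ and $f(S_n)>2an/N\ge a_n$. Hence $p_n'\ge c_{1/2}^{4/u}$. The upper bound for $p_n'$ follows from (\ref{c1}).

Next, remove a summand with $\rho a<\|X_j\|\le\theta a_n$. By (\ref{big}) and (\ref{c2}),
$$0\le p_n-p_n'\le n\PP\{\|X\|>\rho a\}\,\PP\{\|S_{n-1}\|>(1-\theta)a_n\}\le Cqu^{-6}(e^{-c/u}+q)\le Cqu^2.$$
This proves (\ref{f1}). It implies $L(1/p_n)\le L(1/p_n')\asymp1/u$, and (\ref{f2}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{Ban}: the upper class part}
Assume that $\sum_n\Psi(p_n)/n<\infty$. By the Borel-Cantelli lemma and (\ref{irr}), it suffices to show that $P_k$ is summable over regular $k$.\\[.1cm]
\emph{Step 1.} We first exclude crossings caused by functionals of small variance. Fix $\gamma=\frac12\wedge\frac c{2C_0}$, with $c$ from Lemma \ref{crude}. For large regular $k$ we then have $e_\gamma\le e^{-C_0/u}\le\min_{N\le n\le4N}p_n$. Let $\tau$ be the first $n\in I_k$ with $\|S_n\|>a_n$, and put
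$$G_j=\{\tau=j,\ M_j\le\theta a,\ \|S_j\|_\gamma\le a_j\}\in\fc_j,\quad j\in I_k .$$
These events are disjoint. Since $\PP\{M_{2N}>\theta a\}\le Cq$, it follows from (\ref{c2}) that
\be\label{u1}
P_k\le\sum_{j\in I_k}\PP(G_j)+\frac CN\sum_{n=N}^{4N}p_n+Cq .
\ee
\emph{Step 2.} On $G_j$ there is an $f\in\dc\setminus\dc_\gamma$ with $f(S_j)>a_j$. We take the first one in a fixed enumeration of $\dc$, so that $f$ is $\fc_j$-measurable. Let $uN\le m\le2uN$ and apply Lemma \ref{fine}(i) to $X_{j+1},\ldots,X_{j+m}$, conditionally on $\fc_j$. In view of (\ref{bd}),
$$\PP\big(G_j\cap\{\|S_{j+m}\|>a_{j+m},\,M_{j+m}\le\theta a_{j+m}\}\big)\ge c_\gamma\PP(G_j).$$
Now sum over $j$ and $m$. As the $G_j$ are disjoint, we obtain
$$\sum_{n=N}^{4N}p_n\ge c_\gamma\frac{uN}2\sum_{j\in I_k}\PP(G_j).$$
Together with (\ref{u1}) and (\ref{f2}) this gives
$$P_k\le\frac C{uN}\sum_{n=N}^{4N}p_n+Cq_k\le C\sum_{n=2^k}^{2^{k+2}}\frac{\Psi(p_n)}n+Cq_k .$$
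The right-hand side is summable in $k$.\qed

\subsection{Proof of Theorem \ref{Ban}: the lower class part}
Assume that $\sum_n\Psi(p_n)/n=\infty$. If $n\in I_k$ with $k$ large and regular, let $A_n=\{\|S_n\|>a_n,\,M_n\le\rho a\}$, so that $\PP(A_n)=p_n'$. Otherwise let $A_n=\emptyset$. By (\ref{irr}) and (\ref{f2}) we have $\sum_n\Psi(\PP(A_n))/n=\infty$. It remains to verify condition (\ref{hyp}) of Lemma \ref{BC}.

Let $m=\lceil\epsilon n\rceil\le3\epsilon N$. By (\ref{mean}), (\ref{conc}) and (\ref{f1}), we can fix $\epsilon$ so small that, for large regular $k$,
$$\PP\{\|U_m\|>2\delta a\}\le C\exp\Big(-\frac c{3\epsilon u+u^2}\Big)\le e^{-2C_0/u}\le(p_n')^2 .$$
On the event $\{\|U_m\|\le2\delta a\}$, (\ref{c1}) gives
$$\PP(A_n|\fc_m)\le\PP\{\|U_{n-m}\|>a_n-2\delta a\}\le Ce^{-c/u}.$$
Using both bounds for $p_n'$ in (\ref{f1}), we conclude that
$$\E\big(\PP(A_n|\fc_m)^2\big)\le Ce^{-c/u}p_n'+(p_n')^2\le(p_n')^{1+\kappa}$$
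for a sufficiently small $\kappa>0$ and all large regular $k$. So the events $A_n$ occur infinitely often with probability one.\qed

\subsection{Proof of Theorem \ref{Hil} and Corollary \ref{LIL}}
{\bf Proof of Theorem \ref{Hil}(a).} Fix $\beta$ with $\limsup_n|m_n|/a_n<\beta<1$, and fix $0<\theta<1-\beta$. For $n\in I_k$,
\be\label{cov}
n\|\Sigma(a_n)\|\le2(u+q)a_n^2,\qquad n\,\mathrm{tr}\,\Sigma(a_n)\le2(v+q)a_n^2 .
\ee
Since also $n\PP\{|X|>a_n\}\le2q$, it follows that $(S_n-m_n)/a_n\to0$ in probability. So (\ref{med}) holds and Theorem \ref{Ban} applies.

Put $W_n^*=m_n+\sqrt nY_n$ and $g_n=\PP\{|W_n^*|>a_n\}$. By (\ref{gc}) and (\ref{cov}),
\be\label{gn}
\Psi(g_n)\le\exp(-c/(u+q))\le C(u^8+q),\quad n\in I_k .
\ee
Thus the non-regular blocks contribute a finite amount to $\sum_n\Psi(g_n)/n$, just as they do to $\sum_n\Psi(p_n)/n$. Now let $k$ be regular and $n\in I_k$.\\[.1cm]
\emph{Step 1.} Let $\zeta_j$ be i.i.d.\ Gaussian vectors, independent of the $X_j$, with the mean and covariance of $\xi_1$. Let $W_n=\zeta_1+\ldots+\zeta_n$. We compare $U_n$ with $W_n$ by Lindeberg's method. Note first that
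\be\label{drift}
|m_n-n\E\xi_1|\le n\E|X|I\{\rho a<|X|\le2a\}\le Caq\rho^{-2}\le Cu^4a .
\ee
In particular $n|\E\xi_1|\le\beta a_n$.

Fix a smooth non-decreasing function $\chi$ which equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For $x\in\{a_n-ua,a_n\}$ put $F(z)=\chi((|z|-x)/(ua))$. The third derivative of $F$ has norm at most $C(ua)^{-3}$, and it vanishes for $|z|\le\beta a_n+3\delta a$. Denote centered variables by a bar and set
$$\tilde U_j=n\E\xi_1+\sum_{i<j}\bar\xi_i+\sum_{j<i\le n}\bar\zeta_i .$$
Each of the two sums has second moment at most $2va^2$ and covariance norm at most $2ua^2$. By (\ref{Tal}), (\ref{TalV}) and (\ref{gc}),
$$\PP\{|\tilde U_j|>\beta a_n+2\delta a\}\le Ce^{-c/u}.$$
For $\eta=\bar\xi_j$ and for $\eta=\bar\zeta_j$ we have $\E|\eta|^3\le C\E|\xi_1|^3$ and
$$\E|\eta|^3I\{|\eta|>\delta a\}\le(\delta a)^{-2}\E|\eta|^5\le C\rho^2\E|\xi_1|^3.$$
(For $\bar\zeta_j$ use the equivalence of Gaussian moments.) Expand $F(\tilde U_j+\bar\xi_j)$ and $F(\tilde U_j+\bar\zeta_j)$ about $\tilde U_j$. The terms of order at most two have equal expectations. The remainder vanishes unless $|\tilde U_j|>\beta a_n+2\delta a$ or $|\eta|>\delta a$. Summing over $j$, we find
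$$|\E F(U_n)-\E F(W_n)|\le C(ua)^{-3}\,n\E|\xi_1|^3\,(e^{-c/u}+u^4)\le Cqu .$$
Furthermore, by (\ref{big}) and (\ref{c1}),
$$0\le\PP\{|U_n|>a_n\}-p_n'\le n\PP\{|X|>\rho a\}\,\PP\{|U_{n-1}|>a_n\}\le Cqu.$$
Recalling (\ref{f1}), we arrive at
\be\label{Lind}
\PP\{|W_n|>a_n+ua\}-Cqu\le p_n\le\PP\{|W_n|>a_n-ua\}+Cqu .
\ee
\emph{Step 2.} The operator $\Sigma(a_n)-\Cov(\xi_1)$ is non-negative definite. Hence $W_n^*$ has the law of $W_n+R$ for an independent Gaussian vector $R$. By (\ref{drift}),
$$\E|R|^2=|m_n-n\E\xi_1|^2+n\E|X|^2I\{\rho a<|X|\le a_n\}+n|\E\xi_1|^2\le Ca^2\Big(u^8+\frac q\rho+\frac1N\Big)\le Cu^6a^2.$$
So $\PP\{|R|>ua\}\le\exp(-c/u^4)$ by (\ref{gc}).

Lemma \ref{reg} applies to $W_n^*$ with $t=a_n$ and $K=4$. It shows that $\PP\{|W_n^*|>a_n\pm2ua\}\asymp g_n\ge e^{-C/u}$. Consequently $\PP\{|W_n|>a_n\pm ua\}\asymp g_n$, and (\ref{Lind}) gives
$$p_n\le C(g_n+qu),\qquad g_n\le C(p_n+qu).$$
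Both $L(1/p_n)$ and $L(1/g_n)$ are at most $C/u$. Distinguishing which term on the right dominates, we get $\Psi(p_n)\le C(\Psi(g_n)+q)$ and $\Psi(g_n)\le C(\Psi(p_n)+q)$. Since $\sum_kq_k<\infty$, part (a) follows.\qed\\[.2cm]
{\bf Proof of Theorem \ref{Hil}(b).} By Lemma \ref{sum}(b), part (a) applies. Let $g_n^0=\PP\{|Y_n|>\phi_n\}$. If $k$ is regular and $r_k\le u_k$, Lemma \ref{reg} gives $g_n\asymp g_n^0$ for $n\in I_k$. Over all other $k$ the numbers $u_k^8+q_k$ are summable, by Lemma \ref{sum}, and (\ref{gn}) holds for $g_n^0$ as well. Thus $g_n$ may be replaced by $g_n^0$. Finally, $\E|Y_n|^2=o(\phi_n^2)$ by (\ref{cov}), so Theorem \ref{tail} turns $\sum_n\Psi(g_n^0)/n$ into (\ref{expl}).\qed\\[.2cm]
We record a simple fact. If $\phi_n\nearrow\infty$, $\sigma_n\to\sigma>0$ and $g_n\ge\bar\Phi(\phi_n/\sigma_n)$ for large $n$, then
\be\label{fact}
\sum_ng_n/n<\infty\quad\Longrightarrow\quad\liminf_{n\to\infty}\phi_n^2/(2LLn)\ge\sigma^2 .
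\ee
Indeed, $\sum_{\sqrt n\le m\le n}g_m/m\ge\frac13(\log n)\,\bar\Phi((1+o(1))\phi_n/\sigma)$, and the left-hand side stays bounded.\\[.2cm]
{\bf Proof of Corollary \ref{LIL}.} (a) We compare $g_n'=\PP\{|Y_n'|>\phi_n\}$ with $g_n^0$ and use case (ii) of Theorem \ref{Hil}(b). By (\ref{fact}), both series diverge unless $\phi_n^2\ge\sigma^2LLn$ for large $n$. We may therefore assume this, and then (\ref{mom}) follows from (\ref{GKZ}).

By (\ref{GKZ}) we have $\mathrm{tr}\,\Sigma(t)=o(LLt)$. So $\E|Y_n'|^2$ is $o(\phi_n^2)$, as is $\E|Y_n|^2$, and (\ref{gc}) gives for large $n$
$$\Psi(g_n^0)\vee\Psi(g_n')\le\exp(-\phi_n^2/8\sigma^2)\le(Ln)^{-1/8}.$$
Hence the indices with $\phi_n>LLn$ can be ignored. For the other large $n$, both $a_n$ and $c_n$ lie in the interval
$$J_n=\{x>0:|\log(x/\sqrt n)|\le(Ln)^{1/20}\}.$$
Put $D_n=\E|X|^2I\{|X|\in J_n\}$. Since $\sum_{n:\,x\in J_n}n^{-1}(Ln)^{-1/10}\le C(Lx)^{-1/20}$, condition (\ref{GKZ}) implies $\sum_nD_nn^{-1}(Ln)^{-1/10}<\infty$. Therefore $n^{-1}(Ln)^{-1/8}$ is summable over the indices with $D_n>(Ln)^{-1/40}$, and these can be ignored too.

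For the remaining $n$, one of $Y_n,Y_n'$ is distributed as the other plus an independent centered Gaussian vector $R$ with $\E|R|^2\le(Ln)^{-1/40}$. By (\ref{gc}), $\PP\{|R|>1/\phi_n\}=o(e^{-C\phi_n^2})$ for every $C$. Lemma \ref{reg}, with $t=\phi_n$ and $u=\phi_n^{-2}$, now shows that $g_n^0\asymp g_n'$.

(b) The sequence $\lambda_{n,1}$ is non-decreasing, and $\Gamma_n^2\to\Cov(X)$ in trace norm. Apply (a) to $\lambda_{n,1}\phi_n$ and use Corollary \ref{trace}.\qed

\subsection{Proof of Theorem \ref{Conv}}
For a unit vector $y$ let $h_n(y)=\sup_{x\in\kc_n}\langle x,y\rangle\in[0,\infty]$. Then $x\notin\kc_n$ if and only if $\langle x,y\rangle>h_n(y)$ for some unit vector $y$. In this subsection constants depend on $d$ only.\\[.2cm]
\emph{The upper class part.} For a lattice cube $Q$ meeting $E_j$, let $B_{j,Q}$ be the event that $\langle T_n,y\rangle>\sqrt{n(j-1)}$ for some $n$ and some unit vector $y$ with $(j\log n,\sqrt jy)\in Q$.

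Suppose that $\langle T_n,y\rangle>\sqrt n\,h_n(y)$, and take $j=[h_n(y)^2]+1$. Then $(j\log n,\sqrt jy)\in E_j$, and $B_{j,Q}$ occurs for the cube containing this point. Each $B_{j,Q}$ involves only finitely many $n$. So by the Borel-Cantelli lemma it suffices to prove $\PP(B_{j,Q})\le Cj^{-1/2}e^{-j/2}$, and we may assume $j\ge3$.

The indices $n$ involved differ by a factor of at most $e^{1/j}$, and $(j-1)e^{-1/j}\ge j-2$. The vectors $y$ involved lie within $\sqrt{d/j}$ of one of them, say $y_0$. If $Z'$ is the projection of $Z$ on $y_0^\perp$, they satisfy $|\langle Z,y\rangle|\le|\langle Z,y_0\rangle|+\sqrt{d/j}\,|Z'|$. L\'evy's inequality and (\ref{haz}) give
$$\PP(B_{j,Q})\le4\,\E\bar\Phi\big(\sqrt{j-2}-\sqrt{d/j}\,|Z'|\big)\le4\bar\Phi(\sqrt{j-2})\,\E e^{2\sqrt d|Z|}\le Cj^{-1/2}e^{-j/2}.$$
\emph{The lower class part.} Let $B_k=\{T_n/\sqrt n\notin\kc_n\mbox{ for some }n\in I_k\}$. Define $\nu_{j,k}$ like $\nu_j$, using only $n\in I_k$. Then $\nu_j\le\sum_k\nu_{j,k}$, so by Lemma \ref{Wie} it is enough to show that
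\be\label{cap}
\PP(B_k)\ge c\sum_j\nu_{j,k}\,j^{-1/2}e^{-j/2}.
\ee
\emph{Step 1.} We select a well separated family of half-spaces. For $\omega=(n,y)$ with $n\in I_k$ and $|y|=1$, put $\zeta_\omega=\langle T_n,y\rangle/\sqrt n$. If $\omega'=(n',y')$, then
$$D(\omega,\omega'):=1-\E\zeta_\omega\zeta_{\omega'}=1-e^{-|\log(n/n')|/2}\langle y,y'\rangle\asymp|\log(n/n')|+|y-y'|^2 .$$
For $j=1,2,\ldots$ in turn, choose a maximal subset $\pc_j$ of $\{(n,y):h_n(y)\le\sqrt j\}$ such that
\be\label{sep}
D(\omega,\omega')\ge1-\frac i{j+1}\quad\mbox{for }\omega\in\pc_j,\ \omega'\in\pc_i,\ i\le j,\ (\omega,j)\ne(\omega',i).
\ee
These sets are finite.

Let $(j\log n,x)\in E_j$ with $n\in I_k$. Choose $y$ with $\langle x,y\rangle>h_n(y)$ and set $l=[h_n(y)^2]+1\le j$. Then $|x-\sqrt jy|^2\le2(j+1-l)$. By maximality of $\pc_l$, there are $i\le l$ and $(n',y')\in\pc_i$ with
$$D((n,y),(n',y'))<1-i/(l+1)\le(j+1-i)/j.$$
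So $(j\log n,x)$ lies within $C(j+1-i)$ of $(j\log n',\sqrt jy')$. This shows that $\nu_{j,k}\le C\sum_{i\le j}(j+1-i)^{d+1}\#\pc_i$, whence
\be\label{count}
\sum_j\nu_{j,k}\,j^{-1/2}e^{-j/2}\le C\sum_i\#\pc_i\,\bar\Phi(\sqrt i).
\ee
\emph{Step 2.} For $\omega\in\pc_j$ let $A_\omega=\{\zeta_\omega>\sqrt j\}\subset B_k$. Take $\omega'\in\pc_i$ as in (\ref{sep}), and write $D=D(\omega,\omega')$ and $\varrho=1-D$. If $\varrho\ge0$, then $\varrho\le i/j$ gives
$$\sqrt i-\varrho\sqrt j\ge(1-\sqrt\varrho)\sqrt i\ge D\sqrt i/2.$$
The resulting inequality is trivial if $\varrho<0$. Given $A_\omega$, the overshoot $\zeta_\omega-\sqrt j$ is stochastically smaller than an exponential variable with rate $\sqrt j$. The exponential Markov inequality with $s=\sqrt i/4$ therefore yields
$$\PP(A_{\omega'}|A_\omega)\le2\exp\big(-s(\sqrt i-\varrho\sqrt j)+s^2(1-\varrho^2)/2\big)\le2e^{-iD/16}.$$
The points of $\pc_i$ are $1/(i+1)$-separated with respect to $D$. So at most $C(1+t)^{d+1}$ of them satisfy $iD\le t$, and $\sum_{\omega'\in\pc_i}e^{-iD/32}\le C$. By (\ref{sep}) we also have $iD\ge\frac12\min(i,j+1-i)$. Consequently
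$$\sum_{i\le j}\ \sum_{\omega'\in\pc_i}\PP(A_{\omega'}|A_\omega)\le1+C\sum_{i\le j}e^{-\min(i,\,j+1-i)/64}\le C .$$
Let $R_M=\sum_{j\le M}\sum_{\omega\in\pc_j}I_{A_\omega}$. We have shown that $\E R_M^2\le C\E R_M$. By Cauchy-Schwarz, $\PP(B_k)\ge\PP\{R_M>0\}\ge c\,\E R_M$. Letting $M\to\infty$ and using (\ref{count}), we obtain (\ref{cap}).\qed

\subsection{Proof of Corollary \ref{sharp}}
We may assume $\|\Gamma\|=1$. Put $g_n=\PP\{|\Gamma_nZ|>\phi_n\}$, $n_k=n_k(1)$ and $\Delta_k=\Delta_k(1)$. Note that $\log(n_{k+1}/n_k)\sim1/Lk$ and $LLn_k\sim Lk$. By Corollary \ref{trace}, $J$ is finite if and only if $\sum_n\Psi(g_n)/n$ is.\\[.1cm]
(a) Nelson's hypercontractive inequality \cite{Ne} states that $\|\E[F(T_n)|T_m]\|_{L^2}\le\|F(T_n)\|_{L^{1+m/n}}$ for $m\le n$. Hence the events $\{|\Gamma_nT_n|>\sqrt n\phi_n\}$ satisfy (\ref{hyp}) with $\epsilon=1/2$ and $\kappa=1/5$, and Lemma \ref{BC} applies.\\[.1cm]
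(b) Replacing $\phi_n$ by $\phi_n\wedge2\sqrt{LLn}$ preserves convergence of the series. By (\ref{fact}) we may thus assume $(2-o(1))LLn\le\phi_n^2\le4LLn$. Let $B_k$ be the event that, for some $n\in(n_k,n_{k+1}]$,
$$|\Gamma_nT_n|>\sqrt n\phi_n\quad\mbox{and}\quad|T_n|^2\le3nLLn.$$
By the LIL it suffices to prove that $\sum_k\PP(B_k)<\infty$. L\'evy's inequality gives $\PP(B_k)\le k^{-1+o(1)}$. By hypothesis this is summable over the $k$ with $\Delta_{k-1}\vee\Delta_k>2K/Lk$.

For any other large $k$, let $m\in(n_{k-1},n_k]$. On $B_k$ we have, for some $n\le n_{k+1}$,
$$|\Gamma_mT_n|^2\ge|\Gamma_nT_n|^2-\|\Gamma_n^2-\Gamma_m^2\|\,|T_n|^2>n_k(\phi_m^2-C)\ge n_{k+1}(\phi_m^2-C').$$
By L\'evy's inequality and Lemma \ref{reg} with $t=\phi_m$ and $u=\phi_m^{-2}$, this implies $\PP(B_k)\le Cg_m\le C\Psi(g_m)/Lk$. Averaging over $m$ with weights $1/m$ gives
$$\PP(B_k)\le C\sum_{n_{k-1}<m\le n_k}\Psi(g_m)/m,$$
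which is summable in $k$.\\[.1cm]
(c) For $k\ge2$ let $\epsilon_k=\min(\omega_{k-1},\omega_k,\sqrt{Lk})/Lk$ and $\Gamma_{n_k}^2=(1+\epsilon_k)I$. Let $\Gamma_n=I$ for all other $n$. Then $\Gamma_n\to I$, $\Delta_k\le\omega_k/Lk$ and $\epsilon_kLk\to\infty$. Take a rapidly increasing sequence of integers $j_i$, put $t_0=0$ and $t_i=i^{-2}j_i^{-d/2}e^{j_i/2}$, and define
$$\phi_n^2=j_i\quad\mbox{for }t_{i-1}\le\log n<t_i.$$
Then $J\le C\sum_ii^{-2}+C\sum_k1/n_k<\infty$.

Now let $j=j_i-i$. If the $j_i$ grow fast enough, all $k$ with $t_i/2\le\log n_k<t_i$ satisfy $Lk\asymp j$ and $\phi_{n_k}^2/(1+\epsilon_k)<j$. For each of them, $E_j$ contains $\{j\log n_k\}\times\{x:|x|^2=j\}$. Hence $\nu_j\ge c\,jt_i\,j^{(d-1)/2}$, and
$$\nu_j\,j^{-1/2}e^{-j/2}\ge c\,i^{-2}e^{i/2}.$$
By Theorem \ref{Conv}, $\PP(A)=0$.\qed

\subsection{Proof of Lemma \ref{sum}}
Put $\psi_j=\phi_{2^j}$, $\pi_0=\PP\{\|X\|\le a_1\}$ and $\pi_j=2^j\PP\{a_{2^{j-1}}<\|X\|\le a_{2^j}\}$ for $j\ge1$. By (\ref{mom}) we have $\sum_j\pi_j<\infty$.\\[.1cm]
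(a) Since $a_{2^j}/a_{2^k}\le2^{(j-k)/2}$ for $j\le k$, the first term of $q_k$ is at most $\sum_j\pi_j2^{-|k-j|/2}$. This is summable in $k$. Next,
\be\label{vk}
u_k\le v_k\le\sum_{j\le k}\pi_j\psi_j^2/\psi_k^2,
\ee
which tends to zero by dominated convergence. For the second term of $q_k$, (\ref{vk}) gives
$$\sum_ku_k\Big(1-\frac{\psi_k^2}{\psi_{k+2}^2}\Big)\le\sum_j\pi_j\psi_j^2\sum_{k\ge j}\big(\psi_k^{-2}-\psi_{k+2}^{-2}\big)\le2\sum_j\pi_j<\infty .$$
(b) In case (i), $r_k=0$. In the other cases $m_n=-n\E XI\{|X|>a_n\}$. In case (ii), Cauchy-Schwarz gives $|m_n|\le Cn\PP\{|X|>a_n\}^{1/2}$, so that $r_k^2\le Cq_k$.

In case (iii) put $b_j=a_{2^j}/2^j=2^{-j/2}\psi_j$. Then $b_j\le Kb_k$ for $j\ge k$, and
\be\label{rk}
r_k\le2\sum_{j>k}\pi_jb_j/b_k\to0 .
\ee
Choose an integer $s$ with $2^{s/4}\ge2K$. Call $k$ slow if $\psi_{k+s}\le2^{s/4}\psi_k$, and fast otherwise. For all $l\ge k+s$ we have $b_l\le b_k/2$ if $k$ is slow, and $\psi_l\ge2\psi_k$ if $k$ is fast. Summing geometric series in each residue class modulo $s$, we get, uniformly in $j$,
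$$\sum_{k<j,\ k\ \mathrm{slow}}b_j/b_k\le C,\qquad\sum_{k\ge j,\ k\ \mathrm{fast}}\psi_j^2/\psi_k^2\le C .$$
By (\ref{rk}) and (\ref{vk}), $r_k$ is summable over slow $k$ and $u_k$ is summable over fast $k$. Thus $\sum_k(r_k\wedge u_k)<\infty$, which implies the assertion.\qed

\end{document}
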